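\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title[On the geography of the Chekanov-Eliashberg DGA]{On the geography of the Chekanov-Eliashberg DGA in dimension at least 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Legendrian contact homology (LCH) and its linearizations are extracted from the Chekanov-Eliashberg DGA, but little is known about which DGAs occur. We show that for every $n\ge 4$, the Ginzburg DGA of any finite graded quiver with an integer potential of degree $n-2$ is the Chekanov-Eliashberg DGA of a link of spheres in $\R^{2n+1}$. For $n=3$, this holds over fields of characteristic different from $2$. We deduce the full geography of integral linearized LCH for spheres when $n\ge5$ is not a multiple of $4$. We also show that for $n=4,5,6$, the Calabi-Yau property is the only constraint on the rational DGA of a Legendrian sphere, among DGAs with generators of positive degree.
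\end{abstract}

\maketitle

\section{Introduction}

To a Legendrian submanifold $\Lambda$ of the standard contact $\R^{2n+1}$, one associates a differential graded algebra $(\A(\Lambda),\partial)$ generated by its Reeb chords \cite{C,EES1}. The stable tame isomorphism class of this Chekanov-Eliashberg DGA is invariant under Legendrian isotopy, and its homology is the Legendrian contact homology of $\Lambda$. Each augmentation $\varepsilon$ of the DGA yields a finitely generated graded group $LCH^\varepsilon(\Lambda)$, the linearized homology.

The geography problem asks which values these invariants take. Over $\Z/2\Z$, it was studied in all dimensions by Bourgeois, Sabloff and Traynor \cite{BST} for generating family homology, and by Bourgeois and Galant \cite{BG} for bilinearized LCH. Over $\Z$, Golovko \cite{G} realized arbitrary groups in a single degree in high dimensions, and Lipshitz and Ng \cite{LN} did so for knots. Bourgeois and Connolly \cite{BC} then realized by knots all graded groups allowed by duality, up to an extra free summand in degree $0$, and conjectured that this summand can be removed.

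Much less is known about the DGA itself. Flexible Lagrangians \cite{EGL} give rise to chain algebras of loop spaces. Plumbings give rise to Ginzburg algebras of quivers with zero potential \cite{A,KL}. Nonzero potentials have been obtained for particular families of quivers, notably by Smith \cite{Sm} and Li \cite{Li}. Asplund \cite{A} raised the problem of realizing Ginzburg algebras with potential as Chekanov-Eliashberg DGAs in general.

In this paper, we solve this problem for all $n\ge3$, for quivers without frozen part. Let $Q$ be a finite quiver whose arrows have degrees in $\Z$. Loops, multiple arrows and negative degrees are allowed. A \emph{potential} $W$ is an integer combination of closed paths of degree $n-2$. The Ginzburg DGA $\Gamma_n(Q,W)$ \cite{Gi} is the path algebra over $\Z$ generated by the arrows $x$ of $Q$, reversed arrows $x^*$ of degree $n-1-|x|$, and a loop $z_i$ of degree $n$ at each vertex $i$. Its differential is
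\begin{equation}\label{eq:ginzburg}
\partial x=0,\qquad \partial x^*=(-1)^{|x|}\,\partial_xW,\qquad \partial\sum_i z_i=\sum_x\,[x,x^*],
\end{equation}
where $\partial_x$ is the cyclic derivative and the commutator is graded.

\begin{Thm}\label{thm:main}
Let $n\ge4$. For any finite graded quiver $Q$ and any potential $W$, there exists a Legendrian link $\Lambda$ in $\R^{2n+1}$, made of one $n$-sphere for each vertex of $Q$, such that $\A(\Lambda)$ is stable tame isomorphic over $\Z$ to $\Gamma_n(Q,W)$. \\
For $n=3$, the same holds after tensoring with any field of characteristic different from $2$.
\end{Thm}

The dimension does not depend on the complexity of $Q$ or $W$. By the surgery formula \cite{BEE,EL}, it follows that over these fields, and over all fields if $n\ge4$, the DGA $\Gamma_n(Q,W)$ is Morita equivalent to the wrapped Fukaya category of a Weinstein manifold of dimension $2n+2$.

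Quivers with one vertex give Legendrian spheres, and we draw three consequences for them. The first concerns the full homology.

\begin{Cor}\label{cor:rings}
Let $n\ge4$. Every finitely presented ring is isomorphic to $H_0(\A(\Lambda))$ for some Legendrian sphere $\Lambda$ in $\R^{2n+1}$.
\end{Cor}

The second contains the analogue of the conjecture of Bourgeois and Connolly for all $n\ge4$. As in \cite{BC}, we write $\overline M_k=M_{-k}$ and $M[s]_k=M_{k+s}$ for a graded $\Z$-module $M$.

\begin{Thm}\label{thm:lin}
Let $n\ge4$. For any finitely generated graded $\Z$-modules $F$ and $T$, with $F$ free and $T$ torsion, there exist a Legendrian sphere $\Lambda$ in $\R^{2n+1}$ and a $\Z$-valued augmentation $\varepsilon$ such that
\begin{equation}\label{eq:lin}
LCH^\varepsilon(\Lambda)\simeq \Z[-n]\oplus F\oplus\overline F[1-n]\oplus T\oplus\overline T[2-n].
\end{equation}
If $n$ is odd, no other module occurs for a sphere. If $n\equiv2 \bmod 4$, the modules which occur are exactly the direct sums of \eqref{eq:lin} with a finite abelian group in degree $n/2-1$.
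\end{Thm}

The third determines the geography of the whole rational DGA in a range of degrees. The Calabi-Yau condition is recalled in Section~\ref{sec:duality}.

\begin{Thm}\label{thm:CYgeo}
Let $4\le n\le 4k+2$ with $n\not\equiv3\bmod 4$. Let $\B$ be a DGA over $\Q$, freely generated as an algebra by finitely many elements of degree at least $k$. Then $\B$ is quasi-isomorphic to $\A(\Lambda)\otimes\Q$ for a Legendrian sphere $\Lambda$ in $\R^{2n+1}$ if and only if $\B$ is $(n+1)$-Calabi-Yau.
\end{Thm}

For $n=4,5,6$, this covers all such DGAs with generators of positive degree. Our method does not apply to $n\le2$, and Theorem~\ref{thm:lin} leaves open the torsion in degree $n/2-1$ when $4$ divides $n$.

The main tool is a local move, performed along an isotropic triangle with boundary on the Lagrangian projection. It creates no Reeb chord, and it adds a cubic term to the potential. It is a Legendrian relative of the Borromean surgery in the theory of claspers \cite{H}. We use it to realize quivers whose closed paths are tightly constrained. All other quivers are then reached by connected sums, through a reduction similar in spirit to that of Neeman, Ranicki and Schofield \cite{NRS}.

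\section{Legendrian contact homology and Ginzburg algebras}

Throughout the paper, $n\ge3$ and $D=n-2$.

\subsection{Chekanov-Eliashberg DGA}\label{sec:CE}

Let $\Lambda$ be a generic Legendrian link of spheres in $\R^{2n+1}$, with a Maslov potential and its unique spin structure. Let $L\subset\R^{2n}$ be its Lagrangian projection. We view each Reeb chord as an arrow from the component of its lower end to the component of its upper end. Then $\A(\Lambda)$ is the path algebra over $\Z$ of this graded quiver, with paths read from left to right.

The coefficient of $b_1\cdots b_k$ in $\partial a$ is the signed count of rigid holomorphic polygons with boundary on $L$, a positive corner at $a$ and negative corners at $b_1,\dots,b_k$ \cite{EES1,EES2}. These polygons have formal dimension $|a|-\sum|b_r|-1$ and area $\ell(a)-\sum\ell(b_r)$, where $\ell$ is the length. If the heights of the two branches at a double point of $L$ are exchanged, its chord $b$ is replaced by a reversed chord $\bar b$ of degree $D-|b|$.

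We will use the following standard \emph{cancellation}, which goes back to \cite{C}. Suppose that the generators of a DGA are ordered so that the differential of each one involves only earlier ones, and that $\partial h=\pm u+P$, where $P$ involves only generators preceding $u$. Then the DGA is stable tame isomorphic to its quotient by $h$ and $\partial h$, by an isomorphism fixing the generators preceding $u$.

\subsection{Ginzburg DGA}

The cyclic derivative of a closed path $m$ is
$$\partial_xm=\sum_{m=axb}(-1)^{|a|(|x|+|b|)}\,ba .$$
A \emph{forest} in a graded quiver is a set $S$ of arrows of degree $0$ containing no unoriented cycle. To \emph{contract} $S$ is to identify the endpoints of each $s\in S$ and to set $s=1$. This applies to potentials and, when $\partial s=0$ for all $s\in S$, to DGAs. We denote the result by $/S$, and we write $\sim$ for stable tame isomorphism.

\begin{Lem}\label{lem:alg}
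\begin{enumerate}
\item For any forest $S$ in $Q$, we have $\Gamma_n(Q,W)/S\sim\Gamma_n(Q/S,W/S)$.
\item Let $W=W_0+\lambda(u-P)$, where $\lambda$ and $u$ are distinct arrows which do not appear in $P$, and $\lambda$ does not appear in $W_0$. Then
$$\Gamma_n(Q,W)\sim\Gamma_n(Q\setminus\{u,\lambda\},W_0|_{u=P}).$$
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Choose a root in each tree, and replace its generator $z_i$ by the sum of the $z_j$ over the tree. No $s^*$ appears in the differential of this sum, since $[1,s^*]=0$. Starting from the leaves, cancel each remaining $z_j$ against the generator $s^*$ of the edge leading from $j$ towards the root.

(2) A substitution $u\mapsto u+P$, with $P$ independent of $u$, extends to a tame isomorphism of Ginzburg DGAs, as in \cite[Section~2]{KY}. Indeed, the identity $[ab,c]=[a,bc]\pm[b,ca]$ gives $[P,u^*]=\sum_{x\ne u}[x,R_x]$ with $R_x$ linear in $u^*$. We send $x^*$ to $x^*-R_x$ for $x\ne u$. This preserves $\sum[x,x^*]$, and it commutes with $\partial$ by the chain rule for cyclic derivatives.

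After this substitution, the potential is $W_0|_{u=P}+(\lambda+P')u$ up to rotation of paths, with $P'$ independent of $\lambda$. A second substitution removes $P'$. Now $\partial\lambda^*=\pm u$ and $\partial u^*=\pm\lambda$, and we cancel these two pairs.
\end{proof}

\subsection{Duality}\label{sec:duality}

A homologically smooth DGA $\B$ over a field is \emph{$(n+1)$-Calabi-Yau} if it has a negative cyclic class of degree $n+1$ whose underlying Hochschild class induces a quasi-isomorphism of bimodules, of degree $n+1$, from $\mathrm{RHom}_{\B^e}(\B,\B^e)$ to $\B$. The following known result is the nonlinear form of duality for LCH.

\begin{Thm}\label{thm:CY}
For any link of spheres $\Lambda$ in $\R^{2n+1}$ and any field $\F$, the DGA $\A(\Lambda)\otimes\F$ is $(n+1)$-Calabi-Yau.
\end{Thm}

Indeed, attach Weinstein handles to the ball along $\Lambda$. Then $\A(\Lambda)\otimes\F$ is quasi-isomorphic to the wrapped Floer algebra of the cocores \cite{BEE,EL}. The cocores generate the wrapped Fukaya category \cite{CDGG,GPS}, and this category is Calabi-Yau \cite{Ga}. See also \cite{Le} for a direct approach over $\Z/2\Z$.

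\begin{Lem}\label{lem:signs}
Let $Q$ have no loops. Let $\B$ be a DGA over $\Z$ with the same generators as $\Gamma_n(Q,0)$, whose differential has no constant or linear term. Suppose that the quadratic part of $\partial\sum z_i$ is
$$\sum_x\big(\alpha_x\,xx^*-(-1)^{|x||x^*|}\beta_x\,x^*x\big).$$
If $\B\otimes\F$ is $(n+1)$-Calabi-Yau for every field $\F$, then after changing the signs of some $x^*$ and $z_i$, we have $\alpha_x=\beta_x=1$ for all $x$.
\end{Lem}

\begin{proof}
We work over $\F$. Let $\Omega$ be the complex of noncommutative $1$-forms modulo graded commutators. It has a basis of elements $a\,dv$, where $v$ is a generator and $av$ is a closed path. The Hochschild complex is the cone of a map from $\Omega$ to the span of the closed paths. Hence the Calabi-Yau class gives a cycle
\begin{equation}\label{eq:omega}
\omega=\sum_i t_i\,dz_i+(\text{longer words})\in\Omega
\end{equation}
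of degree $n$.

The Ext algebra of the simple modules at the vertices has a basis dual to the vertices and the generators, and its product is dual to the quadratic part of $\partial$. The $t_i$ define a trace on it, and the associated pairing is perfect \cite[Theorem~3.1]{BD}. So the $t_i$, $\alpha_x$ and $\beta_x$ are nonzero in $\F$. Since $\F$ is arbitrary, $\alpha_x,\beta_x\in\{\pm1\}$.

The terms of length two in $\partial\omega=0$ give $t_i\alpha_x=t_j\beta_x$ for each $x\colon i\to j$. Take $\F=\Q$, multiply $z_i$ by the sign of $t_i$, and multiply $x^*$ by the sign of $t_i\alpha_x$.
\end{proof}

\subsection{Connected sums}\label{sec:sum}

A \emph{port} of a Legendrian immersion is a double point at which the two branches of the Lagrangian projection are transverse. In suitable coordinates, the branches are the $1$-jets of $\pm|q|^2/2$, and either branch can be given the sign $+$. We replace them by the $1$-jets of $\pm g(|q|)$, where $g(r)=r^2/2$ outside a tiny interval, and $g'>0$ wherever $r$ and $g$ are positive. There are two ways to do this.
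\begin{enumerate}
\item If $g(0)>0$ and $g''(0)>0$, the port is \emph{opened} into a short chord.
\item If $g$ is defined for $r\ge r_0>0$ and vanishes like $(r-r_0)^{3/2}$, the branches are joined along a cusp edge. This is a \emph{connected sum}, and it leaves no chord at the port.
\end{enumerate}

\begin{Prop}\label{prop:sum}
Let $\Lambda_0$ be a Legendrian immersion of spheres whose double points are ports. Let $\Lambda_+$ be obtained by opening all of them, and let $S$ be a forest made of some of the short chords. Let $\Lambda_-$ be obtained by making connected sums at the ports of $S$ instead. Then, for suitable arbitrarily small modifications $g$, the DGA $\A(\Lambda_-)$ is tame isomorphic to $\A(\Lambda_+)/S$.
\end{Prop}

\begin{proof}
One passes from $\Lambda_-$ to $\Lambda_+$ by a Legendrian ambient $(n-1)$-surgery for each $s\in S$, along the disk $\{|q|\le r_0\}$ of the zero section. No chord ends on this disk, and $s$ is the chord created by the surgery.

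Dimitroglou Rizell \cite[Theorem~1.1]{DR} proved over $\Z/2\Z$ that the cobordism map $\Phi$ of such a surgery is surjective, with kernel generated by $s-1$. His proof identifies the relevant moduli spaces. There is exactly one disk whose only puncture is at $s$, and it is regular. For any other chord $c$, the only disks are the trivial strip and disks with negative punctures at shorter chords. With the orientations of \cite{K}, we therefore have, over $\Z$,
$$\Phi(s)=\pm1,\qquad \Phi(c)=\pm c+(\text{words in shorter chords}).$$

We perform the surgeries one at a time, so that each new chord is shorter than all existing ones. No word in the other chords of $S$ joins the endpoints of a given $s\in S$, because $S$ is a forest. So $s$ is fixed up to sign by the maps of the later surgeries, and by changes of almost complex structure. The composite map therefore sends each $s\in S$ to $\pm1$ and is triangular on the other chords. Finally, conjugation by a choice of signs at the vertices makes all these constants equal to $1$, again because $S$ is a forest.
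\end{proof}

\section{Potentials in the Chekanov-Eliashberg DGA}

\subsection{Construction of a sparse quiver}

We say that a finite graded quiver is \emph{sparse} if it satisfies the following conditions.
\begin{enumerate}
\item[(S1)] Every nontrivial closed path has degree $D$, or degree at least $2D$.
\item[(S2)] There are no loops, and two vertices are joined by at most one arrow. Every arrow has an endpoint with exactly one incoming and one outgoing arrow.
\item[(S3)] There is a real function $\mu$ on the vertices such that $\|x\|=|x|+\mu(j)-\mu(i)$ lies in $(0,1)$ for each $x\colon i\to j$.
\end{enumerate}
In a sparse quiver, a closed path of degree $D$ is simple, it has length at least $3$, and no other arrow joins two of its vertices. Moreover, a path with the same endpoints as an arrow $x$ begins or ends with $x$. So either it equals $x$, or it has a larger degree.

\begin{Prop}\label{prop:sparse}
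For any $(Q,W)$, there exist a sparse quiver $Q'$, a potential $W'$ and a forest $S$ in $Q'$, with one tree for each vertex of $Q$, such that $\Gamma_n(Q',W')/S\sim\Gamma_n(Q,W)$.
\end{Prop}

\begin{proof}
Write $W=\sum c_m m$, where the closed paths $m$ have length at most $K$, and $K\ge2$. Let $\nu$ be the number of vertices of $Q$, and fix an integer $M>(2K+1)(2\nu+2)$.

Consider the tree with vertices $(a,l)$, where $a\in\Z$ is the \emph{column} and $l\in\{-K,\dots,K\}$ is the \emph{row}. Its arrows are $(a,l)\to(a,l+1)$ and $(a,0)\to(a+1,1)$, all of degree $0$. Let $S$ consist of one copy of this tree for each vertex of $Q$. Only finite subtrees will be needed.

To an arrow $y$ from $(a,l)$ to $(b,l')$, in any two of these trees, we give the weight $|y|+(b-a)/M$. The degree of a closed path is then the sum of its weights. We call $y$ \emph{light} if its weight is within $1/M$ of $0$ and $l<l'$. We call it \emph{heavy} if its weight is within $1/M$ of $D$. The arrows of $S$ are light.

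To \emph{define} $y'=P$ means to add new arrows $y'$ and $\lambda$, and to add $\lambda(y'-P)$ to the potential. We call $\lambda$ the multiplier. To \emph{move} one end of an arrow $y$ across $s\in S$ means to add a copy $y'$ in the same way, using one of the relations
$$y'=sy,\qquad sy'=y,\qquad y'=ys,\qquad y's=y.$$
If $y$ and $y'$ are light, the multiplier is heavy.

An arrow can be moved from any light position to any other through light positions. Indeed, while its target is in row $K$, its source can pass to an adjacent column through rows $0$ and $1$. The same holds for its target while its source is in row $-K$. Alternating these steps keeps the weight within $1/M$ of $0$.

We now build $(Q',W')$ in three stages.
\begin{enumerate}
\item For each arrow of $Q$, place a light arrow of the same degree between the corresponding trees. For each $m=x_1\cdots x_k$, set $a_r=-M|x_1\cdots x_r|$. Using light moves, produce a copy of $x_r$ from $(a_{r-1},r-1)$ to $(a_r,r)$. Define $y_m$ as the product of these copies. It is a light arrow of degree $D$ from $(0,0)$ to $(-MD,k)$.
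\item Fix a very large integer $C$. Using light moves, produce a copy of $y_m$ from $(C,1)$ to $(C-MD,K)$.
\item Keeping its source fixed, move its target along the tree to $(C-1,0)$. Call the last copy $y$, and add $c_m\,ys$ to the potential, where $s\colon(C-1,0)\to(C,1)$.
\end{enumerate}
Contract $S$, and eliminate the defined arrows in the reverse order of their creation. By Lemma~\ref{lem:alg}, we obtain $\Gamma_n(Q',W')/S\sim\Gamma_n(Q,W)$.

Let us check (S1). It suffices to consider a simple closed path $\gamma$. Call the arrows added in stage (3) \emph{exceptional}. They have nonnegative weight, and each has an endpoint at one of the $\nu$ vertices $(C,1)$. All other arrows are light or heavy. Suppose that $\gamma$ has $r'$ exceptional arrows, so that $r'\le2\nu$, and $r$ other heavy arrows. Since light arrows raise the row, $r+r'\ge1$, and $\gamma$ has at most $(2K+1)(r+r')$ arrows.

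If $r\ge2$, our choice of $M$ gives $|\gamma|>2D-1$. If $r=1$ and $r'=0$, it gives $|\gamma|=D$. In the remaining cases, $r\le1$ and $\gamma$ visits column $C$. The length of $\gamma$, and the number of columns crossed by any arrow, are bounded independently of $C$. So for $C$ large, $\gamma$ contains no arrow from stage (1). It then consists of copies of the $y_m$, which have degree $D$, together with their multipliers and arrows of $S$, which have degree $0$. These arrows of degree $0$ all increase $(a,l)$ in the lexicographic order. Hence $|\gamma|$ is a positive multiple of $D$.

Since all closed paths have positive degree, there is a function $\mu$ with $\|x\|>0$ for all $x$. To find one, lower all degrees by a small constant, and let $-\mu(i)$ be the least degree of a path ending at $i$. Finally, subdivide each arrow $x$ into a path $xs_1\cdots s_r$ with $r\ge2$ large, add the new arrows to $S$, and interpolate $\mu$. This achieves (S2) and (S3). It does not affect (S1) or the contracted quiver with potential.
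\end{proof}

\subsection{Building the generators}\label{sec:generators}

Let $G$ be a finite graded quiver without loops. A \emph{configuration} for $G$ is a Legendrian immersion of spheres indexed by the vertices of $G$, with a Maslov potential. We require that the multiple points of its Lagrangian projection $L=\bigcup L_i$ be the following transverse double points:
\begin{enumerate}
\item for each vertex $i$, a chord $z_i\colon i\to i$ of degree $n$ and length $1$;
\item for each arrow $e\colon i\to j$, a chord $e^*\colon j\to i$ of degree $n-1-|e|$ and length $A$, where $A<1/2$ does not depend on $e$;
\item for each arrow $e\colon i\to j$, a port, which opens either into a chord $e\colon i\to j$ of degree $|e|$, or into a chord $\bar e\colon j\to i$ of degree $D-|e|$.
\end{enumerate}
We call the symbols $e$ and $\bar e$ \emph{letters}, and we set $\bar{\bar e}=e$. We fix orientation data for all letters and chords, and transport them along deformations.

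Let $w$ be a path of letters with the same endpoints and degree as $\bar e$, and which visits no vertex twice. Let $N_e(w)$ be the signed count of rigid polygons on $L$ with a positive corner at $e^*$ and negative corners $w$. This count does not involve the heights of the components. After translating them vertically in the order given by $w$, it is a coefficient of a Chekanov-Eliashberg differential. So transversality, gluing and orientations are as in \cite{EES1,EES2}.

\begin{Lem}\label{lem:inv}
The numbers $N_e(w)$ do not depend on the almost complex structure, and they are constant in families of configurations. They are also unchanged by opening the ports, if the modifications are small enough.
\end{Lem}

\begin{proof}
We show that the parametrized moduli spaces are compact. The polygons have area $A$. Suppose that they break into two parts at a double point. The part not containing the positive corner has area equal, up to sign, to the length of this double point. This area lies in $[0,A]$, so it is $0$ or $A$. Thus one of the two parts has area $0$.

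Since $w$ visits no vertex twice, each part has corners at two different double points, so it cannot be constant. Bubbles without corners are excluded by exactness. When the ports are opened, the same argument yields a part of very small area joining two different double points. This contradicts monotonicity, applied away from the modifications.
\end{proof}

\begin{Lem}\label{lem:start}
There is a configuration for $G$ such that $N_e(\bar e)=\pm1$ for all $e$, and all other $N_e(w)$ vanish.
\end{Lem}

\begin{proof}
Start with standard unknots $\Lambda_i$, each with a single chord, projecting into disjoint balls. For each $e\colon i\to j$, choose a generic isotropic arc from $\Lambda_i$ to $\Lambda_j$. The projections of these arcs are disjoint and embedded, and they meet $L$ only at their ends.

Near each arc, take coordinates $(q,p)$ in which the arc is the segment from $(0,0)$ to $(0,dq_1)$, and $\Lambda_i$, $\Lambda_j$ are the $1$-jets of $0$ and $q_1$. Replace the sheet of $\Lambda_i$ by the $1$-jet of
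$$f(q)=\varphi(q_1-\tau)\,\chi(q_2,\dots,q_n).$$
Here $\varphi$ and $\chi$ are nonnegative bump functions. The only critical point of $\chi$ in $\{\chi>0\}$ is a nondegenerate maximum $\chi(0)=1$. The derivative $\varphi'$ takes its values in a small neighborhood of $[0,1]$, and it crosses the value $1$ exactly twice, transversely.

If $\chi$ has small support and $\varphi$ has much smaller support, the modification stays near the arc. The function $f-q_1$ has exactly two critical points. They have indices $n-1$ and $n$, and the second has the larger value. We choose $\tau$ so that the first critical value is $0$. This creates a port and a chord $e^*$, whose length $A$ is as small as we wish. We use the same $f$ for all arrows. Twisting the coordinates along the arc by a half-turn in a normal complex line shifts the degrees by one, so $|e|$ can be prescribed.

For $A$ small, monotonicity confines any polygon of area at most $2A$ with a corner at $e^*$ to a neighborhood of the corresponding arc. Hence only $N_e(\bar e)$ can be nonzero. For the same reason, the Floer complex of $L_i$ and $L_j$ over $\Z$ splits into one complex of rank two for each arc between them. It is acyclic, since $L_i$ and $L_j$ were disjoint before the modification. So $N_e(\bar e)=\pm1$.
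\end{proof}

\subsection{The triangle move}

\begin{Prop}\label{prop:move}
Consider a configuration for $G$, and a closed path of letters $abc$ of degree $D$ through three distinct vertices. The configuration can be deformed, without births or deaths of double points, into a configuration whose counts $N'_e$ are as follows.
\begin{enumerate}
\item If $w$ contains none of $ab$, $bc$, $ca$, then $N'_e(w)=N_e(w)$.
\item Otherwise $N'_e(w)=N_e(w)\pm N_e(w')$, where $w'$ is obtained by replacing this subword by $\bar c$, $\bar a$ or $\bar b$ respectively.
\end{enumerate}
Moreover, for a given $e$, the sign for $w=ab$ can be prescribed.
\end{Prop}

\begin{proof}
\emph{The local model.} We use coordinates $(q,p;\xi,\eta)$ on $T^*\R^2\times T^*\R^{n-2}$. Let $l_1,l_2,l_3\subset\R^2$ be the lines $q_2=q_1$, $q_2=-q_1$ and $q_2=-1$. They bound a triangle $\Delta$ in the isotropic plane $\{p=0,\ \xi=\eta=0\}$. Consider the affine Lagrangians
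$$M_r=N^*l_r\times\{\eta=k_r\xi\},\qquad k_3=0,\quad \{k_1,k_2\}=\{1,-1\},$$
where $N^*$ is the conormal bundle. They meet transversely at the corners of $\Delta$, and their Legendrian lifts through $\Delta$ have ports there. We label the corners so that they form a closed path $abc$.

After a linear symplectic change of coordinates, three pairwise transverse affine Lagrangians form a product of $n$ triples of lines in $\C$. Call a factor \emph{positive} if generic translates of its three lines bound a holomorphic triangle with corners $a,b,c$ in this order, and \emph{negative} otherwise. The corresponding Riemann-Hilbert problem has index $0$ in a positive factor and $-1$ in a negative one.

The three conormals give one factor of each kind, because they are preserved by the antisymplectic map $p\mapsto-p$. We order $k_1,k_2$ so that the other $n-2$ factors are positive. Triangles with a positive corner at $\bar c$ and negative corners $a,b$ then have formal dimension $-1$. This says that $|a|+|b|+|c|=D$ also holds in the model.

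\smallskip
\emph{The move in the model.} The sheet $M_3$ is the case $t=0$ of the Lagrangian $M_3^t$ defined by
$$q_2=\frac{\partial H_t}{\partial p_2},\qquad p_1=-\frac{\partial H_t}{\partial q_1},\qquad \eta=-\frac{\partial H_t}{\partial\xi},$$
where
$$H_t(q_1,p_2,\xi)=-p_2+t\,\theta(q_1)\psi(p_2)\chi(\xi),\qquad 0\le t\le1.$$
The three functions are chosen as follows, for a small $\delta>0$.
\begin{itemize}
\item $\theta$ takes values in $[0,2]$, is supported in $[-3,3]$, equals $2$ near $0$, and satisfies $|\theta'|<1$.
\item $\psi$ is supported in $[-\delta^2,\delta^2]$, equals $p_2$ near $0$, and satisfies $|\psi'|\le1$.
\item $\chi$ takes values in $[0,1]$, is supported in $|\xi|\le\delta$, equals $1$ near $0$, and satisfies $|d\chi|\le2/\delta$.
\end{itemize}
For $\delta$ small, this deformation takes place in any given neighborhood of the square $[-4,4]^2$ in the isotropic plane.

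On $M_1\cup M_2$ we have $|p_1|=|p_2|$, while on $M_3^t$ we have $|p_1|\le|\theta'||p_2|$. So at an intersection point, $p=0$. Then $\eta=0$, and hence $\xi=0$. It follows that $M_3^t$ meets each of $M_1,M_2$ at exactly one point, transversely, over the solution of $-1+t\theta(q_1)=\pm q_1$. The primitive $p_2q_2-H_t$ of $p\,dq+\eta\,d\xi$ vanishes there, so these points remain ports. There is a triple point only at $t=1/2$, and the three sheets are affine near it.

\smallskip
\emph{Embedding the model.} We construct a symplectic embedding $\Psi$ of a neighborhood of the square into $\R^{2n}$, such that $\Psi^{-1}(L)=M_1\cup M_2\cup M_3$ and the corners go to the ports $a,b,c$.

First choose $\Psi$ near the corners. Next, join the ports by embedded arcs in the three components of $L$, avoiding the other double points, and extend $\Psi$ to neighborhoods of the sides of $\Delta$ in the $M_r$. The only obstruction comes from orientations. A reflection at a corner changes it on both adjacent sides, so it can be removed on two sides. On the third side, it is the parity of the difference between the total degrees of $abc$ in the model and in $L$, and this difference is zero. The relative Weinstein neighborhood theorem now gives $\Psi$ near $\partial\Delta$.

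The total degrees agree, so the loop $d\Psi|_{\partial\Delta}$ in $Sp(2n)$ is contractible. The three ports have length zero, so the Liouville form has zero integral over $\Psi(\partial\Delta)$. Hence $\Psi$ lifts to a strict contact embedding near $\partial\Delta$, and it has a formal extension over $\Delta$.

By the relative $h$-principle for isotropic immersions \cite[Chapter~7]{CE}, its restriction to a collar extends to an isotropic immersion of $\Delta$ in the same formal class. We have $2+2<2n$ and $2+n<2n$, since $n\ge3$. So after a generic perturbation, the projection of $\Delta$ to $\R^{2n}$ is embedded and its interior misses $L$. The formal extension identifies the symplectic normal bundles, and the isotropic neighborhood theorem extends $\Psi$ to a neighborhood of $\Delta$.

Finally, there is a diffeomorphism of $\R^2$ which preserves each $l_r$ and maps the square arbitrarily close to $\Delta$. It is obtained from a vector field which is tangent to the lines and decreases the distance to $\Delta$. We precompose $\Psi$ with its cotangent lift.

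\smallskip
\emph{The effect on the counts.} Transplant the family $M_3^t$ by $\Psi$. By Lemma~\ref{lem:inv}, the counts can change only at $t=1/2$. Near the triple point, we use the complex structure of the splitting into $n$ factors.

In each factor, the position of the three lines up to translation is given by one real parameter, which vanishes when they are concurrent. Call these parameters $(v_-,v_+,v')\in\R\times\R\times\R^{n-2}$, where $v_-$ belongs to the negative factor. We scale them so that a triangle with corners $a,b,c$ has area
$$v_+^2+|v'|^2-v_-^2.$$
In our family, $v'=0$ and $(v_-,v_+)=(t-\frac12)(v^0_-,v^0_+)$ for some nonzero vector $(v^0_-,v^0_+)$. Since the area vanishes, $v^0_-\ne0$. We perturb the family near the triple point and near $t=1/2$, by translating the third sheet in the $\eta$-direction. We do this so that $v'$ is a tiny nonzero constant around $t=1/2$. There is now no triple point.

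As in Lemma~\ref{lem:inv}, any broken polygon has a part of tiny area. By monotonicity, this part is a triangle in the chart where the sheets are affine. Its corners are $a,b,c$ in this cyclic order, because the opposite order gives the area $-|v'|^2$.

The equation for such triangles is affine, and it splits over the factors. The homogeneous equation has only the zero solution, since its solutions have area $0$. Each positive factor therefore has exactly one solution, given by the Riemann mapping theorem or by a constant. The negative factor has a solution if and only if $v_-=0$. Thus the family contains exactly one such triangle, at $t=1/2$. The linearization of the parametrized problem has index $0$, and it is injective because $v_-^0\neq0$. So this triangle is regular.

Consider the one-dimensional parametrized moduli space for $N_e(w)$. Besides the polygons at $t=0$ and $t=1$, its boundary consists of this triangle attached to rigid polygons counted by $N_e(w')$. This proves (1) and (2).

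\smallskip
\emph{The sign.} In the construction of $\Psi$, we may twist the normal framing of one arc in $L$ by a generator of $\pi_1(SO(n-1))$, leaving $\Psi$ unchanged near the corners. This does not change the class of $d\Psi|_{\partial\Delta}$ in $\pi_1(Sp(2n))$, so the rest of the construction goes through.

In the model, the triangle and the orientation data at its corners stay the same. The trivialization of its boundary condition given by the spin structure of $L$ changes, along one side, by the generator of $\pi_1(SO)$. This reverses the orientation of the determinant line \cite[Section~4.4]{EES1}, and hence the sign in (2).
\end{proof}

\subsection{Building the potential}

\begin{Prop}\label{prop:realize}
Let $Q$ be sparse, and let $W$ be a potential. There is a Legendrian link $\Lambda_+$ of spheres indexed by the vertices of $Q$, obtained by opening ports, with the following properties. The arrows of $Q$ are among its short chords, and $\A(\Lambda_+)\sim\Gamma_n(Q,W)$ by an isomorphism fixing these arrows. This holds over $\Z$ if $n\ge4$, and over any field of characteristic different from $2$ if $n=3$.
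\end{Prop}

\begin{proof}
\emph{The link.} List all closed paths of degree $D$, up to rotation. Let $m=x_1\cdots x_k$ be one of them, with $x_r\colon i_{r-1}\to i_r$ and $i_k=i_0$. For $2\le r\le k-2$, add an auxiliary arrow $e_r\colon i_r\to i_0$, such that $u_r=\bar e_r$ has the degree of $x_1\cdots x_r$. We also set $u_1=x_1$ and $u_{k-1}=\bar x_k$. Each $m$ has its own auxiliary arrows. Let $G$ be the resulting quiver, and start from the configuration of Lemma~\ref{lem:start}.

We treat the paths $m$ one after the other. For $r=2,\dots,k-1$, in this order, apply Proposition~\ref{prop:move} to the closed path $u_{r-1}x_r\bar u_r$. We do this once for $r<k-1$, and any number of times for $r=k-1$. This move produces new words from old ones by the substitutions
$$u_r\mapsto u_{r-1}x_r,\qquad \bar u_{r-1}\mapsto x_r\bar u_r,\qquad \bar x_r\mapsto\bar u_ru_{r-1}.$$
The letters on the left are auxiliary letters of $m$, or of the form $\bar x$ with $x$ in $Q$. Those on the right are auxiliary letters of $m$, or arrows of $Q$. So words created for one path $m$ are never affected by the moves of another. By induction on the moves, we obtain the following.
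\begin{enumerate}
\item[(a)] The only nonzero counts for $e_r$ are $N_{e_r}(u_r)=\pm1$ and $N_{e_r}(u_{r-1}x_r)=\pm1$.
\item[(b)] The only count for $x_k$ changed by the moves of $m$ is $N_{x_k}(u_{k-2}x_{k-1})$. By choosing the number of last moves and their signs, we can make it equal to any integer $\kappa_m$.
\end{enumerate}
Now open the ports into the chords $x$, for $x$ in $Q$, and $u_r$, for $2\le r\le k-2$. This gives $\Lambda_+$.

\smallskip
\emph{The differential.} By the area formula, the differential of a short chord or of a chord $e^*$ involves only short chords. Replacing each $u_r$ by $x_1\cdots x_r$ turns a path of short chords into a path of $Q$ with the same degree.

By sparseness, no such path has the endpoints of a short chord and a smaller degree. For $x$, this was noted after (S3). For $u_r$, we close the path with $x_{r+1}\cdots x_k$ and apply (S1). Hence all short chords are cycles. Similarly, a path appearing in $\partial e^*$ can be completed to a closed path of degree $D$, so it visits no vertex twice. Its coefficient is therefore $N_e(w)$, by Lemma~\ref{lem:inv}.

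By (a), we have $\partial e_r^*=\pm u_r\pm u_{r-1}x_r$. Cancelling these pairs sets $u_r=\pm x_1\cdots x_r$. It leaves a DGA $\B$ generated by the $x$, $x^*$ and $z_i$, in which $\partial x=0$ and $\partial x^*$ is a combination of paths of $Q$ of length at least $2$. A closed path of degree $D$ is determined by its vertices, and these carry no other closed path of degree $D$. So by (b), the coefficient of $x_1\cdots x_{k-1}$ in $\partial x_k^*$ is $\pm\kappa_m$, with a sign independent of the last moves.

The words in $\partial z_i$ are closed paths of degree $D+1$. In the shifted grading of (S3), we have $\|x\|>0$, $\|x^*\|=D+1-\|x\|>D$ and $\|z_j\|=D+2$. So such a word contains no $z_j$, and at most one $x^*$. If it contains $x^*$, the other letters form, after rotation, a path with the endpoints and degree of $x$. This path is $x$ itself.

By Theorem~\ref{thm:CY} and Lemma~\ref{lem:signs}, after changing some signs we obtain
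\begin{equation}\label{eq:R}
\partial\sum_iz_i=\sum_x[x,x^*]+R,
\end{equation}
where $R$ is a combination of closed paths of $Q$ of degree $D+1$.

These sign changes can be chosen independently of the moves. Indeed, for $x\colon i\to j$, the coefficients $\alpha_x$ and $\beta_x$ are those of the sublink on $i$ and $j$, whose only chords are $x,x^*,z_i,z_j$. The moves change this sublink by a Legendrian isotopy without births or deaths. No handle slide can occur, since no other word in these four chords has the endpoints and degree of one of them.

Applying $\partial$ to \eqref{eq:R} gives $\sum_x[x,(-1)^{|x|}\partial x^*]=0$. This says that $\sum_x(-1)^{|x|}x\,\partial x^*$ is invariant under graded rotation. All its paths are simple, so $\partial x^*=(-1)^{|x|}\partial_xW'$ with $W'=\sum\pm\kappa_m m$. We choose the $\kappa_m$ so that $W'=W$.

If $n\ge4$, then $D<D+1<2D$. So $R=0$ by (S1), and the proof is complete in this case.

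\smallskip
\emph{The case $n=3$.} Here $D=1$. We work over a field of characteristic different from $2$, and we may assume that $Q$ is connected. Give $x$, $x^*$ and $z_i$ the weights $|x|$, $1-|x|$ and $1$. Then $\partial=\partial_0+\partial_1$, where $\partial_0$ is the differential \eqref{eq:ginzburg} and preserves the weight. The derivation $\partial_1$ sends $\sum z_i$ to $R$ and vanishes on the other generators, so it raises the weight by one.

Consider the cycle \eqref{eq:omega}. After our sign changes, its coefficients $t_i$ are equal and nonzero, so we may take $t_i=1$. Let $\omega_r$ be its part of weight $r$. Closed paths have positive degree, so $z_i$ appears in $\omega$ only through the term $dz_i$. The part of weight $2$ of $\partial\omega=0$ is therefore
$$dR+\partial_0\omega_2=0.$$

Let $\iota\colon\Omega\to\B/[\B,\B]$ send $a\,dv$ to $av$ times the weight of $v$. It commutes with $\partial_0$, and $\iota(dR)=2R$. Hence $2R+\partial_0(\iota\omega_2)$ is a sum of commutators. The words of $\iota\omega_2$ have degree $3$ and weight $2$, so they contain one $x^*$ and no $z_i$. We can therefore write
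$$R=\partial B+\sum_x[x,C_x],$$
where $B$ is a combination of such words, and $C_x$ is a combination of paths of $Q$ with the endpoints and degree of $x^*$. Replace $\sum z_i$ by $\sum z_i-B$, and $x^*$ by $x^*+C_x$. This removes $R$ from \eqref{eq:R} and does not change $\partial x^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Given $(Q,W)$, let $(Q',W',S)$ be as in Proposition~\ref{prop:sparse}, and let $\Lambda_+$ be the link given by Proposition~\ref{prop:realize} for $(Q',W')$. Let $\Lambda$ be obtained by making connected sums at the ports of $S$. Each of its components is a connected sum of spheres along a tree, so $\Lambda$ consists of one sphere for each vertex of $Q$.

The isomorphism of Proposition~\ref{prop:realize} fixes the arrows of $S$, so it descends to the contractions. Together with Proposition~\ref{prop:sum}, this gives
$$\A(\Lambda)\sim\A(\Lambda_+)/S\sim\Gamma_n(Q',W')/S\sim\Gamma_n(Q,W).$$
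This proves Theorem~\ref{thm:main}.

\section{Geography for Legendrian spheres}

In this section, $n\ge4$ and all quivers have one vertex.

\subsection{Constraints on the linearized LCH module}\label{sec:constraints}

Let $\Lambda$ be a Legendrian sphere with a $\Z$-valued augmentation $\varepsilon$. We have the duality exact sequence
$$\cdots\to H_{k+1}(\Lambda)\to LCH_\varepsilon^{n-k-1}(\Lambda)\to LCH_k^\varepsilon(\Lambda)\xrightarrow{\tau_k}H_k(\Lambda)\to\cdots,$$
in which $\tau_0$ vanishes and $\tau_n$ is surjective \cite[Theorem~1.1 and Remark~5.6]{EESa}. After removing a summand $\Z[-n]$, the universal coefficient theorem shows that the ranks in degrees $k$ and $n-1-k$ agree. It also shows that the torsion subgroups in degrees $k$ and $n-2-k$ agree.

So $LCH^\varepsilon(\Lambda)$ has the form \eqref{eq:lin}, up to one extra summand. For $n$ even, this is a finite group in degree $n/2-1$. For $n$ odd, it is at most one copy of $\Z$ in degree $(n-1)/2$.

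This copy of $\Z$ cannot occur. If it did, the total rank would be even, and so would the number of double points of the Lagrangian projection. As $n$ is odd, this immersion would be regularly homotopic to an embedding, by Whitney's theorem. Gromov's $h$-principle would then give a totally real embedding of $S^n$ in $\C^n$. Such embeddings exist only for $n=1$ and $n=3$; see \cite{Au}.

\subsection{Proof of Corollary~\ref{cor:rings} and Theorem~\ref{thm:lin}}

Given a ring $\Z\langle x_1,\dots,x_a\rangle/(r_1,\dots,r_b)$, take loops $x_i$ of degree $0$ and $\lambda_j$ of degree $n-2$, with $W=\sum\lambda_jr_j$. The DGA $\Gamma_n(Q,W)$ has no generator of negative degree. Its generators of degree $1$ are the $\lambda_j^*$, and $\partial\lambda_j^*=\pm r_j$. Its homology in degree $0$ is therefore the given ring, and Corollary~\ref{cor:rings} follows from Theorem~\ref{thm:main}.

For Theorem~\ref{thm:lin}, we use a quadratic potential and the augmentation vanishing on all generators. The generator $z$ contributes $\Z[-n]$. The other summands come from the following independent blocks.
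\begin{enumerate}
\item A loop of degree $k$ which does not appear in $W$ contributes $\Z$ in each of the degrees $k$ and $n-1-k$.
\item Two loops $x,y$ of degrees $k$ and $n-2-k$, with the term $m\,xy$ in $W$, give $\partial x^*=\pm my$ and $\partial y^*=\pm mx$. They contribute $\Z/m\Z$ in each of these two degrees.
\item If $n\equiv2\bmod4$, take loops $x_1,\dots,x_{m-1}$ of the even degree $n/2-1$, with the terms $\sum x_r^2-\sum x_rx_{r+1}$ in $W$. The differential from the $x_r^*$ to the $x_r$ is the Cartan matrix of type $A_{m-1}$. This contributes a single $\Z/m\Z$ in degree $n/2-1$.
\end{enumerate}
Blocks (1) and (2) realize \eqref{eq:lin}, and blocks (3) add any finite abelian group in degree $n/2-1$. Together with Theorem~\ref{thm:main} and Section~\ref{sec:constraints}, this proves Theorem~\ref{thm:lin}.

\subsection{Proof of Theorem~\ref{thm:CYgeo}}

The condition is necessary by Theorem~\ref{thm:CY}. Conversely, suppose that $\B$ is $(n+1)$-Calabi-Yau. Since $k\ge1$, the DGA $\B$ is finite-dimensional in each degree, and so equal to its completion. By Goodwillie's theorem \cite{Go}, it has the periodic cyclic homology of $\Q$. Its Calabi-Yau class therefore comes from cyclic homology, that is, it is exact.

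Van den Bergh's structure theorem for complete exact Calabi-Yau DGAs \cite{VdB} now applies. It shows that $\B$ is quasi-isomorphic to a free DGA on $V\oplus\Q z$ of the following form. The space $V$ is finite-dimensional, $|z|=n$, and $\partial z$ is a nondegenerate sum of commutators of elements of $V$. The differential on $V$ is given, through this pairing, by the cyclic derivatives of a potential $W$ of degree $n-2$ whose words have length at least $3$.

Since $V\oplus\Q z$ is the linearized homology of $\B$, the space $V$ lies in degrees at least $k$. Each letter of $W$ thus has degree at most $n-2-2k$. This is less than $(n-1)/2$, because $n\le4k+2$.

Let the loops of $Q$ be a basis of the part of $V$ in degrees less than $(n-1)/2$. If $n\equiv1\bmod4$, the pairing in degree $(n-1)/2$ is symplectic, and we add a basis of a Lagrangian subspace in that degree. The DGA is then $\Gamma_n(Q,W)$ with rational coefficients. Rescaling the $x^*$ and $z$ by a common factor rescales $W$, so we may assume that $W$ has integer coefficients. Theorem~\ref{thm:main} provides the required sphere, and this proves Theorem~\ref{thm:CYgeo}.

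\end{document}
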